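\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsfonts,mathrsfs}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\B}{\mathbf B}
\newcommand{\D}{\mathscr D}
\newcommand{\OO}{\mathscr O}
\newcommand{\U}{\mathscr U}
\newcommand{\ball}{\mathscr B}
\newcommand{\x}{\mathsf x}
\newcommand{\y}{\mathsf y}
\newcommand{\one}{\mathbf 1}
\newcommand{\HH}{{\rm\textbf{[H]}}}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{Step #1}.}


\begin{document}

\title[Quasi-stationarity of stable kinetic Langevin processes]{A short proof of quasi-stationarity for kinetic Langevin processes driven by stable noises}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the kinetic Langevin equation
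$$dx_t=v_t\,dt,\qquad dv_t=\B(x_t,v_t)\,dt+dL_t,$$
where $L$ is a rotationally invariant $\alpha$-stable process, and kill the solution when $x_t$ leaves a bounded domain. Batisse, Guillin, Nectoux and Wu proved that the killed semigroup is compact and that the conditioned process converges exponentially fast to a unique quasi-stationary distribution. Their drift has at most linear growth; it is only measurable if $\alpha\in(1,2)$, and smooth if $\alpha\in(0,1]$. We give a short self-contained proof of this theorem, including the weak well-posedness of the equation. Well-posedness and the strong Feller property are obtained from short-time estimates in total variation, and irreducibility from a minimum principle and a connectedness argument. The proof uses no Besov spaces, $L^p$ Krylov estimates, Malliavin calculus or measures of non-compactness. For $\alpha\in(0,1]$, it only requires a locally Lipschitz drift.
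\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

\subsection{Setting}

\subsubsection{Kinetic Langevin process driven by a stable noise}
Let $d\ge1$ and $\alpha\in(0,2)$. Let $L=(L_t,t\ge0)$ be the L\'evy process in $\R^d$ with $\E[e^{i\zeta\cdot L_t}]=e^{-t|\zeta|^\alpha}$, and let $\nu_\alpha(dz)=c_{\alpha,d}|z|^{-d-\alpha}dz$ be its L\'evy measure. Given a Borel vector field $\B:\R^{2d}\to\R^d$, we study the solution $X_t=(x_t,v_t)$ of
\begin{equation}\label{eq.Lan}
dx_t=v_t\,dt,\qquad dv_t=\B(x_t,v_t)\,dt+dL_t.
\end{equation}
It models a particle which moves in a force field and receives heavy-tailed random kicks.

\subsubsection{Non-killed and killed semigroups}
Let $\OO\subset\R^d$ be open and nonempty, with an arbitrary boundary, and let $\D=\OO\times\R^d$. For an open set $\U\subset\R^{2d}$, put $\sigma_\U=\inf\{t\ge0:X_t\notin\U\}$. The two semigroups of interest are
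$$P_tf(\x)=\E_\x[f(X_t)]\quad\text{and}\quad P_t^\D f(\x)=\E_\x[f(X_t)\one_{t<\sigma_\D}].$$
They coincide when $\OO=\R^d$. A probability measure $\mu$ on $\D$ is a \emph{quasi-stationary distribution} if $\PP_\mu[X_t\in\cdot\,|\,t<\sigma_\D]=\mu$ for every $t>0$. It represents the equilibrium of a particle which stays trapped in $\OO$.

\subsubsection{Purpose of this work}
Let $\OO$ be bounded and connected. Batisse, Guillin, Nectoux and Wu \cite[Theorem 8]{BGNW} proved that $P^\D_t$ is compact, that there is exactly one quasi-stationary distribution, and that the conditioned process converges to it exponentially fast from every initial law. They treat two cases:
\begin{enumerate}
\item[-] $\alpha\in(1,2)$, and $\B$ is measurable with at most linear growth;
\item[-] $\alpha\in(0,2)$, and $\B$ is $C^\infty$ with bounded first derivatives.
\end{enumerate}
Their proof combines the results of Sections 2--6 of \cite{BGNW}, and is the only one we know of.

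Our purpose is to give a simpler proof. The result is Theorem~\ref{th.main} below, which contains every assertion of \cite[Theorem 8]{BGNW} under a slightly weaker assumption. The extension to perturbed gradient fields \cite[Theorem 10]{BGNW} follows by a cutoff (Theorem~\ref{th.grad}). No result of \cite{BGNW} is used. Besides textbook probability and functional analysis, we rely only on three general facts about martingale problems, stated in Section~\ref{sec.mp}, and on the classical Krein--Rutman theorem, stated in Section~\ref{sec.qsd}.

The paper \cite{BGNW} also contains results which our proof does not need and which we do not reprove, such as $L^p$ bounds on densities and the ergodicity of the non-killed process.

\subsection{Notation}
Points of $\R^{2d}$ are written $\x=(x,v)$ or $\y$. The open Euclidean ball with center $x$ and radius $r$ is $\ball(x,r)$, and $|\mathscr A|$ is the Lebesgue measure of $\mathscr A$. The bounded Borel functions on $\D$, with the norm $\|\cdot\|_\infty$, form the space $bB(\D)$. The total variation norm of a finite signed measure $m$ is
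$$\|m\|=\sup\{|m(f)|:\|f\|_\infty\le1\},$$
and the supremum may be restricted to $f\in C_c^\infty$. We set $S_t=\sup_{s\le t}|L_s|$. The letter $C$ denotes constants whose value may vary.

\subsection{Weak solution and martingale problem}\label{sec.mp}
A weak solution of \eqref{eq.Lan} is a c\`adl\`ag adapted process $X$, on some filtered space satisfying the usual conditions, which solves \eqref{eq.Lan} for a process $L$ as above that is a L\'evy process for this filtration. The equation is \emph{well-posed} if, for each initial law, a weak solution exists and is unique in law. The generator is
$$\mathcal Lf=v\cdot\nabla_xf+\B\cdot\nabla_vf+\int\big[f(x,v+z)-f(x,v)-\one_{|z|\le1}\,z\cdot\nabla_vf(x,v)\big]\nu_\alpha(dz).$$
The following facts hold for all locally bounded Borel drifts.
\begin{enumerate}
\item[\textbf{F1}.] The laws of the weak solutions are exactly the c\`adl\`ag solutions of the martingale problem for $(\mathcal L,C_c^2(\R^{2d}))$. See \cite[Theorem 2.3]{Kurtz}.
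\item[\textbf{F2}.] If any two solutions with the same initial law have the same one-dimensional marginals, then uniqueness in law holds. See \cite[Chapter 4, Theorem 4.2 and Corollary 4.3]{EK}.
\item[\textbf{F3}.] Suppose that $\B=\B'$ on an open set $\U$ and that the equation with drift $\B'$ is well-posed. Take solutions with drifts $\B$ and $\B'$ and a common initial law. Stop each of them at the first time when it, or its left limit, is outside $\U$. Then the stopped processes have the same law. See \cite[Chapter 4, Theorem 6.1]{EK}.
\end{enumerate}

\subsection{Main assumption}
The following assumption is in force until Section~\ref{sec.grad}.
\begin{enumerate}
\item[\HH] The field $\B$ is Borel and $|\B(\x)|\le K(1+|\x|)$ for some $K>0$ and all $\x\in\R^{2d}$. If $\alpha\in(0,1]$, then $\B$ is moreover locally Lipschitz.
\end{enumerate}
Both cases of \cite[Theorem 8]{BGNW} satisfy \HH.

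\subsection{Main challenges}
The noise is degenerate, the drift may be discontinuous, and $\D$ is unbounded. We explain how each resulting difficulty is handled in \cite{BGNW} and here.

\begin{enumerate}
\item[-] \textbf{Weak well-posedness}. As in \cite{BGNW}, we start from a Duhamel formula around the driftless process. There, it is combined with the Besov estimates of \cite{HRZ} to obtain Krylov estimates and to invert an operator on $L^q_tL^p_\x$. We read the formula in total variation instead. Uniqueness is then a contraction inequality, and the only analytic input is the elementary Lemma~\ref{le.free}.
\vspace{0.15cm}
\item[-] \textbf{The strong Feller property}. For $\alpha>1$, it is derived in \cite{BGNW} from $L^p$ bounds on densities and weak continuity in the initial condition. For $\alpha\le1$, it is quoted from \cite{DPSZ}, which uses Malliavin calculus. We use the fact that a kernel contracts total variation. It is therefore enough to prove continuity at a small time $h$, up to an error which vanishes with $h$. This follows at once from the Duhamel formula if $\alpha>1$, and from a change of variables in two jumps if $\alpha\le1$.
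\vspace{0.15cm}
\item[-] \textbf{Topological irreducibility}. In \cite{BGNW}, the process is steered along a broken line by a sequence of prescribed jumps, and the errors are tracked on several time scales. We construct no such event. A minimum principle shows that the support of $P_t^\D(\x,\cdot)$ has the form $F_t\times\R^d$. A single straight flight then shows that the closed set $F_t$ is also open in $\OO$.
\vspace{0.15cm}
\item[-] \textbf{Spectral gap}. The proof in \cite{BGNW} uses the measures of non-compactness of \cite{Wu}, the theory of small functions for irreducible kernels, and the abstract results of \cite{GNW}. We keep its observation that fast particles are killed. Compactness then follows from the theorems of Arzel\`a--Ascoli and Dini, and the classical Perron--Frobenius argument gives the gap.
\end{enumerate}
The origins of the individual arguments are indicated in the corresponding sections.

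\section{A short-time estimate on the trajectories}

On a short time interval, the position is close to a straight line, even if the particle is fast enough to travel a distance of order one.

\begin{lemma}\label{le.flight}
For each $T>0$, there is a constant $C_T$, depending only on $K$ and $T$, such that every weak solution started from $\x=(x,v)$ satisfies
\begin{equation}\label{eq.gron}
\sup_{s\le t}|X_s-\x|\le C_T\big[t(1+|\x|)+S_t\big],\qquad t\le T.
\end{equation}
If $0<h\le1$ and $|x|+h|v|\le r$, then
\begin{equation}\label{eq.flight}
\sup_{s\le h}|x_s-x-sv|\le C_1h\,(1+r+S_1).
\end{equation}
If $\mathscr K$ is a compact subset of an open set $\U\subset\R^{2d}$, then
\begin{equation}\label{eq.exit}
\lim_{h\to0}\ \sup_{\x\in\mathscr K}\PP_\x[\sigma_\U\le h]=0.
\end{equation}
\end{lemma}

\begin{proof}
For $s\le t$, we have $|X_s-\x|\le(K+1)\int_0^s(1+|\x|+|X_u-\x|)\,du+S_t$. Gr\"onwall's inequality gives \eqref{eq.gron}. For \eqref{eq.flight}, use $|x_s-x-sv|\le h\sup_{u\le h}|v_u-v|$ and $h(1+|\x|)\le1+r$. Finally, \eqref{eq.exit} follows from \eqref{eq.gron}, since $S_h\to0$ almost surely.
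\end{proof}

\section{Weak well-posedness}

This section is devoted to the following result.

\begin{theorem}\label{th.wp}
Assume \HH. Then \eqref{eq.Lan} is well-posed. The law $\PP_\x$ of the solution started from $\x$ is a Borel function of $\x$, and $(\PP_\x,\x\in\R^{2d})$ is a Markov family.
\end{theorem}

For measurable drifts, this is due to \cite[Theorem 5]{BGNW}; H\"older drifts were treated earlier in \cite{MM,HRZ}. The general plan (perturbation, mollification, localization) is that of \cite{SV,BGNW}. For a use of the Duhamel equation to prove uniqueness with a non-degenerate stable noise, see \cite{FJM}. The separation of small jumps in Lemma~\ref{le.free} is as in \cite{SSW}. The idea of simplifying the dynamics on a short final interval, which underlies \eqref{eq.tv} and \eqref{eq.ui}, comes from \cite{FP,DF}.

\subsection{The driftless process}
Let $\hat X_t(\x)=(x+tv+\int_0^tL_s\,ds,\ v+L_t)$, and let $\hat P_t$ be its semigroup.

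\begin{lemma}\label{le.free}
Let $t>0$. The measure $\hat P_t(\x,\cdot)$ is continuous in $\x$ for the total variation norm, and has a density bounded by a constant $c_t$ independent of $\x$. Moreover, with $C$ depending only on $\alpha$ and $d$,
\begin{equation}\label{eq.grad}
\|\nabla_v\hat P_tf\|_\infty\le Ct^{-1/\alpha}\|f\|_\infty,\qquad f\in bB(\R^{2d}).
\end{equation}
\end{lemma}

\begin{proof}
Write $Z=(\int_0^1L_s\,ds,L_1)$ as the independent sum $Z'+Z''$ of the contributions of the jumps of size at most $1$ and of the other jumps. The characteristic function of $Z'$ is $e^{-\psi}$, where, for $\zeta=(\zeta_1,\zeta_2)$,
$$\psi(\zeta)=\int_0^1\!\int_{|z|\le1}\big[1-\cos\big((u\zeta_1+\zeta_2)\cdot z\big)\big]\,\nu_\alpha(dz)\,du.$$
The function $\psi$ is smooth and its derivatives grow at most linearly. Also,
$$\psi(\zeta)\ge\int_0^1|u\zeta_1+\zeta_2|^\alpha du-2\nu_\alpha(|z|>1)\ge c|\zeta|^\alpha-C$$
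with $c>0$, because the integral is $\alpha$-homogeneous, continuous, and positive for $\zeta\ne0$. Hence $e^{-\psi}$ is a Schwartz function, and $Z'$ has a Schwartz density. By convolution, $Z$ has a smooth bounded density $p$ with $\nabla p\in L^1$. The scaling property of $L$ gives
$$\hat P_tf(x,v)=\int f(t^{1+1/\alpha}x',t^{1/\alpha}v')\ p\big(x'-t^{-1/\alpha}(v+x/t),\,v'-t^{-1/\alpha}v\big)\,dx'dv',$$
and the three assertions follow.
\end{proof}

\subsection{A Duhamel formula}

\begin{lemma}\label{le.duh}
Let $\alpha>1$. Let $X$ be a weak solution and $m_t$ the law of $X_t$. Suppose that $\B$ is bounded or that $X_0$ is deterministic. Then, for $0\le s<t$ and $f\in C_c^\infty(\R^{2d})$,
\begin{equation}\label{eq.duh}
m_t(f)=m_s(\hat P_{t-s}f)+\int_s^tm_u(\B\cdot\nabla_v\hat P_{t-u}f)\,du.
\end{equation}
If $X_0=\x$ and $0<h\le t\le T$, then, with $C$ depending only on $K,T,\alpha,d$,
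\begin{equation}\label{eq.tv}
\|m_t-m_{t-h}\hat P_h\|\le C(1+|\x|)\,h^{1-1/\alpha}.
\end{equation}
\end{lemma}

\begin{proof}
Since $\alpha>1$, Doob's inequality gives $\E[S_T]<\infty$. If $X_0=\x$, then \eqref{eq.gron} yields $\sup_{u\le T}m_u(|\B|)\le C(1+|\x|)$. Thus $m_u(|\B|)$ is locally bounded in both cases.

Let $Y_u$ be the state reached at time $t$ when the drift is switched off at time $u\le t$:
$$Y_u=\Big(x_u+(t-u)(v_u-L_u)+\int_u^tL_r\,dr,\ \ v_u-L_u+L_t\Big).$$
Then $Y_t=X_t$, and the law of $Y_u$ given $\mathcal F_u$ is $\hat P_{t-u}(X_u,\cdot)$. The path $u\mapsto Y_u$ is absolutely continuous, with derivative $((t-u)\B(X_u),\B(X_u))$. Therefore
$$f(X_t)=f(Y_s)+\int_s^t\B(X_u)\cdot g_u(Y_u)\,du,\qquad g_u=(t-u)\nabla_xf+\nabla_vf.$$
Take expectations and use $\hat P_{t-u}g_u=\nabla_v\hat P_{t-u}f$ to get \eqref{eq.duh}. The bound \eqref{eq.tv} follows from \eqref{eq.duh} with $s=t-h$, from \eqref{eq.grad}, and from the bound on $m_u(|\B|)$.
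\end{proof}

\subsection{Proof of Theorem~\ref{th.wp}}
If $\B$ is locally Lipschitz, then \eqref{eq.Lan} is an ordinary differential equation for $X_t-(0,L_t)$. By linear growth, it has a unique global solution, which is a measurable function of $(X_0,L)$. We may thus assume $\alpha>1$ in Steps 1--3.

\step{1} Uniqueness for a bounded drift. Let $m_t$ and $m'_t$ be the marginals of two solutions, and suppose that $m_s=m'_s$. By \eqref{eq.duh} and \eqref{eq.grad},
$$\sup_{u\in[s,t]}\|m_u-m_u'\|\le C\|\B\|_\infty(t-s)^{1-1/\alpha}\sup_{u\in[s,t]}\|m_u-m_u'\|.$$
So the marginals agree on $[s,s+t_0]$, with $t_0>0$ independent of $s$. If $m_0=m'_0$, they agree at all times, and \textbf{F2} applies.

\step{2} Existence from a point $\x$, under \HH. Let $\B_n$ be mollifications of $\B$, so that $|\B_n|\le2K(1+|\cdot|)$ and $\B_n\to\B$ in $L^1_{\rm loc}$. Let $X^n$ be the solution with drift $\B_n$ started from $\x$. Then
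\begin{equation}\label{eq.XA}
X^n_t=\hat X_t(\x)+\Big(\int_0^tA^n_s\,ds,\ A^n_t\Big),\qquad\text{where } A^n_t=\int_0^t\B_n(X^n_s)\,ds.
\end{equation}
By \eqref{eq.gron}, with $C$ independent of $n$,
\begin{equation}\label{eq.dom}
\sup_{t\le T}|\B_n(X^n_t)|\le C(1+S_T).
\end{equation}
By the Arzel\`a--Ascoli theorem, the laws of $(A^n,L)$ are tight in the product of $C(\R_+,\R^d)$ and the Skorokhod space. Pass to a subsequence and use Skorokhod's representation, so that copies of these pairs converge almost surely to a pair $(A,L)$. Define $X$ from $(A,L)$ by the first formula in \eqref{eq.XA}. Since $L$ has no fixed discontinuity, $X^n_t\to X_t$ almost surely for each $t$. Independence of the increments of the noise from the past is preserved in the limit, so $L$ is a L\'evy process for the augmented filtration of $(A,L)$. It remains to show that $A_t=\int_0^t\B(X_s)\,ds$.

Fix $t>0$. By \eqref{eq.tv} and Lemma~\ref{le.free}, for all $n$, all $h\in(0,t]$ and all Borel sets $\mathscr A$,
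\begin{equation}\label{eq.ui}
\PP[X^n_t\in\mathscr A]\le Ch^{1-1/\alpha}+c_h|\mathscr A|.
\end{equation}
This bound passes to $X_t$, first for open sets and then for Borel sets by outer regularity. Thus sets of small Lebesgue measure have uniformly small probability. Now write
$$\B_n(X^n_t)-\B(X_t)=(\B_n-\B_k)(X^n_t)+\big[\B_k(X^n_t)-\B_k(X_t)\big]+(\B_k-\B)(X_t).$$
The sequence $(X^n_t)$ is tight, and $\B_k\to\B$ locally in Lebesgue measure. Hence the first and last terms tend to $0$ in probability as $n,k\to\infty$. The middle term tends to $0$ as $n\to\infty$ for fixed $k$. So $\B_n(X^n_t)\to\B(X_t)$ in probability. By \eqref{eq.dom}, these variables are uniformly integrable, uniformly in $t\le T$. We may therefore integrate in time, and obtain $A_t=\int_0^t\B(X_s)\,ds$.

\step{3} Well-posedness. Suppose that uniqueness in law holds for $\B$. Then the finite-dimensional laws of the whole sequence $X^n$ converge to those of $\PP_\x$, so $\x\mapsto\PP_\x$ is Borel. By \textbf{F1}, $\PP_\nu=\int\PP_\x\,\nu(d\x)$ is the law of a solution for every initial law $\nu$. Thus uniqueness implies well-posedness. By Step 1, this applies to every bounded drift.

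For a general $\B$, apply \textbf{F3} with $\U=\ball(0,R)\subset\R^{2d}$ and $\B'=\one_\U\B$. Two solutions with the same initial law have the same law once stopped. The stopping times tend to infinity with $R$, since c\`adl\`ag paths are locally bounded. This proves uniqueness, hence well-posedness.

\step{4} Markov property, for any $\alpha$. Conditionally on an event of $\mathcal F_s$ of positive probability, $X_{s+\cdot}$ is a weak solution. Its law is therefore $\PP_\nu$, where $\nu$ is the conditional law of $X_s$. This is the Markov property. \qed

\section{Strong Feller property of the killed and non-killed semigroups}

We prove the strong Feller property in the following reinforced form.

\begin{theorem}\label{th.sf}
Assume \HH. Let $\OO$ be any nonempty open subset of $\R^d$, possibly $\R^d$ itself. For every $t>0$, the map $\x\in\D\mapsto P_t^\D(\x,\cdot)$ is continuous in total variation.
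\end{theorem}

For smooth drifts and without killing, see \cite{DPSZ}. The treatment of killing in Step 1 is the usual one \cite[Theorem 2.2]{CZ}. Step 3 is an elementary instance of the stratification method \cite{DLS}, in which all but finitely many parameters of the noise are frozen. For applications of that method to equations with jumps, see \cite{NS,Kulik}.

\begin{proof}
\textbf{Step 1}. Reduction to short times. Fix $\x\in\D$ and set
$$\omega(h)=\limsup_{\y\to\x}\|P_h(\y,\cdot)-P_h(\x,\cdot)\|.$$
For $0<h<t$, the kernel $P^\D_{t-h}$ contracts total variation. Hence
\begin{align*}
\|P_t^\D(\y,\cdot)-P_t^\D(\x,\cdot)\|&\le\|P_h^\D(\y,\cdot)-P_h^\D(\x,\cdot)\|\\
&\le\|P_h(\y,\cdot)-P_h(\x,\cdot)\|+\PP_\y[\sigma_\D\le h]+\PP_\x[\sigma_\D\le h].
\end{align*}
By \eqref{eq.exit}, it suffices to prove that $\omega(h)\to0$ as $h\to0$.

\step{2} The case $\alpha>1$. By \eqref{eq.tv} with $t=h\le1$ and the continuity in Lemma~\ref{le.free}, we have $\omega(h)\le2C(1+|\x|)h^{1-1/\alpha}$.

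\step{3} The case of a locally Lipschitz drift. Multiply $\B$ by a smooth compactly supported cutoff equal to $1$ near $\x$. By pathwise uniqueness and \eqref{eq.exit}, this changes $\omega(h)$ by a quantity which vanishes with $h$. So we may assume that $\B$ is globally Lipschitz. In this step, $C$ depends only on its Lipschitz constant.

Fix $h\in(0,1)$. Let $\mathscr E$ be the event that $L$ has a jump of size greater than $\kappa$ in each of the intervals $(0,h/3)$ and $(2h/3,h)$. Since $\nu_\alpha$ is infinite, we can choose $\kappa>0$ with $\PP[\mathscr E]\ge1-h$. On $\mathscr E$, let $T_1,T_2$ be the times of the first such jump in each interval, and let $\xi=(\xi_1,\xi_2)\in\R^{2d}$ be these two jumps. Write
$$L_s=L'_s+\xi_1\one_{s\ge T_1}+\xi_2\one_{s\ge T_2}.$$
By the L\'evy--It\^o decomposition, conditionally on $\mathscr E$, the vector $\xi$ is independent of $(T_1,T_2,L')$. It has the lower semicontinuous density $q(\xi)=c\prod_{i=1,2}|\xi_i|^{-d-\alpha}\one_{|\xi_i|>\kappa}$.

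Freeze $(T_1,T_2,L')$, and regard the solution started from $\y$ as a function $X^{\y,\xi}$ of $(\y,\xi)\in\R^{2d}\times\R^{2d}$. Gr\"onwall's inequality gives
\begin{equation}\label{eq.lip}
\sup_{s\le h}|X_s^{\y,\xi}-X_s^{\y',\xi'}|\le C\big(|\y-\y'|+|\xi-\xi'|\big).
\end{equation}
Integrating \eqref{eq.Lan}, we find
$$X_h^{\y,\xi}=a(\y)+\Lambda\xi+\int_0^h\big((h-s)\B(X_s^{\y,\xi}),\ \B(X_s^{\y,\xi})\big)\,ds,$$
where $a(\y)$ does not depend on $\xi$, and $\Lambda\xi=((h-T_1)\xi_1+(h-T_2)\xi_2,\ \xi_1+\xi_2)$. As $T_2-T_1\ge h/3$, the map $\Lambda$ is invertible and $|\Lambda^{-1}(x',v')|\le C(|x'|/h+|v'|)$. Set
$$\Phi_\y(\xi)=\Lambda^{-1}X_h^{\y,\xi}.$$
By \eqref{eq.lip}, the map $\Phi_\y-\mathrm{id}$ is $\epsilon$-Lipschitz with $\epsilon=Ch$. Take $h$ so small that $\epsilon<1$. By the contraction principle, $\Phi_\y$ is a bijection, and $\Phi_\y^{-1}(\eta)$ is continuous in $\y$ for each $\eta$. The maps $\Phi_\y$ and $\Phi_\y^{-1}$ are Lipschitz with constants $1+\epsilon$ and $(1-\epsilon)^{-1}$, so
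$$(1+\epsilon)^{-2d}|\mathscr A|\le|\Phi_\y^{-1}(\mathscr A)|\le(1-\epsilon)^{-2d}|\mathscr A|$$
for all Borel sets $\mathscr A$. Consequently, the density of $\Phi_\y(\xi)$ is bounded below by
$$g_\y=(1+\epsilon)^{-2d}\,q\circ\Phi_\y^{-1},\qquad\text{and}\qquad\int g_\y\ge\Big(\frac{1-\epsilon}{1+\epsilon}\Big)^{2d}.$$
Since $\Lambda$ does not depend on $\y$, the conditional laws of $X_h^{\y,\xi}$ and $X_h^{\x,\xi}$ have a common part of mass $\int g_\y\wedge g_\x$. Averaging over the frozen variables gives
$$\|P_h(\y,\cdot)-P_h(\x,\cdot)\|\le2-2\,\E\Big[\one_{\mathscr E}\int g_\y\wedge g_\x\Big].$$
By lower semicontinuity of $q$, we have $g_\y\wedge g_\x\to g_\x$ pointwise as $\y\to\x$. Fatou's lemma yields $\omega(h)\le2-2(1-h)\big(\frac{1-Ch}{1+Ch}\big)^{2d}$, which tends to $0$ with $h$.
\end{proof}

\section{Topological irreducibility of the killed and non-killed semigroups}

\begin{theorem}\label{th.irr}
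Assume \HH, and let $\OO$ be nonempty, open and connected. For all $t>0$ and $\x\in\D$, the measure $P_t^\D(\x,\cdot)$ charges every nonempty open subset of $\D$.
\end{theorem}

Step 1 below adapts to the law of the process the argument by which a nonlocal strong maximum principle propagates along jumps; see e.g.\ \cite{Ciomaga}. Fast straight flights, used in Step 2, are also the building blocks of the construction in \cite[Section 3]{BGNW}.

\begin{proof}
Fix $\x\in\D$, and write $m_t=P_t^\D(\x,\cdot)$ in this proof.

\step{1} For each $t>0$, the support of $m_t$ in $\D$ is $F_t\times\R^d$ for some relatively closed set $F_t\subset\OO$. To see this, it is enough to show that, for open balls $U\subset\OO$ and $V\subset\R^d$,
\begin{equation}\label{eq.sat}
m_t(U\times V)=0\quad\Longrightarrow\quad m_t(U\times\R^d)=0.
\end{equation}
Assume that $m_t(U\times V)=0$. Let $f(x,v)=a(x)b(v)$, where $a\in C_c^\infty(U)$ and $b\in C_c^\infty(V)$ are nonnegative and $b\not\equiv0$. The function $\mathcal Lf$ is bounded. Outside the support of $f$, it is continuous and given by
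\begin{equation}\label{eq.Lf}
\mathcal Lf(x,v)=\int a(x)\,b(v+z)\,\nu_\alpha(dz).
\end{equation}
Let $Y_s=X_{s\wedge\sigma_\D}$. Both $f$ and $\mathcal Lf$ vanish outside $\D$, so Dynkin's formula reads
$$m_s(f)=f(\x)+\int_0^s\E_\x[\mathcal Lf(Y_u)]\,du.$$
Almost surely, $Y$ is continuous at $t$ and $Y_t\notin U\times V$. By dominated convergence, the integrand is continuous at $u=t$. Thus $s\mapsto m_s(f)$ has derivative $m_t(\mathcal Lf)$ at $t$. This function is nonnegative and vanishes at $t>0$, so $m_t(\mathcal Lf)=0$.

Now \eqref{eq.Lf} holds $m_t$-almost everywhere. Its right-hand side is nonnegative, and is positive wherever $a(x)>0$. Hence $m_t(\{a>0\}\times\R^d)=0$. As $a$ is arbitrary, \eqref{eq.sat} follows.

\step{2} The set $F_t$ is open. Let $x_*\in F_t$, and choose $\rho>0$ with $\ball(x_*,3\rho)\subset\OO$. Let $y\in\ball(x_*,\rho)$ and $0<\epsilon<\rho$. By continuity of the position and Fatou's lemma,
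$$\liminf_{h\to0^+}m_{t-h}\big(\ball(x_*,\rho)\times\R^d\big)\ge m_t\big(\ball(x_*,\rho)\times\R^d\big)>0.$$
So $F_{t-h}$ meets $\ball(x_*,\rho)$ for all small $h>0$. By Step 1, $m_{t-h}$ then charges the open set
$$\mathscr W_h=\{(x,v):x\in\ball(x_*,\rho),\ x+hv\in\ball(y,\epsilon)\}.$$
For $(x,v)\in\mathscr W_h$, the segment $[x,x+hv]$ lies in $\ball(x_*,2\rho)$, and $|x|+h|v|\le r:=|x_*|+4\rho$. For small $h$, the right-hand side of \eqref{eq.flight} is less than $\epsilon$ with probability at least $1/2$. On that event, the position of the process started from $(x,v)$ stays in $\ball(x_*,3\rho)$ up to time $h$, and ends in $\ball(y,2\epsilon)$. By the Markov property,
$$m_t\big(\ball(y,2\epsilon)\times\R^d\big)\ge\tfrac12\,m_{t-h}(\mathscr W_h)>0.$$
Since $\epsilon$ is arbitrary, $y\in F_t$. Thus $\ball(x_*,\rho)\subset F_t$.

\step{3} As $\OO$ is connected, for each $t>0$ either $m_t=0$ or $m_t$ has full support. By \eqref{eq.exit}, there are $h_0>0$ and a ball $\mathscr W\subset\D$ centered at $\x$ such that $P_h^\D\one\ge1/2$ on $\mathscr W$ for all $h\le h_0$. In particular, $m_h\ne0$ for $h\le h_0$. If $t>0$ and $m_t\ne0$, then $m_{t+h}(\D)\ge m_t(\mathscr W)/2>0$ for $h\le h_0$. By induction, $m_t\ne0$ for all $t$.
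\end{proof}

\noindent
\textbf{Note}. Stability of the noise plays no role in this proof. It applies to any Markov family of solutions, provided that the drift has at most linear growth and the pure jump noise has a L\'evy measure with full support. The two further hypotheses of \cite[Theorem 2]{BGNW}, namely bounded truncated means and weak continuity in the initial condition, are not needed.

\section{On the compactness of the killed semigroup}

\begin{theorem}\label{th.comp}
Assume \HH, and let $\OO$ be nonempty, open and bounded. For every $t>0$,
\begin{equation}\label{eq.fast}
\lim_{R\to\infty}\ \sup_{x\in\OO,\,|v|\ge R}\PP_{(x,v)}[t<\sigma_\D]=0,
\end{equation}
and $P_t^\D$ is a compact operator on $bB(\D)$.
\end{theorem}

The mechanism behind \eqref{eq.fast} is taken from \cite[Section 2]{BGNW}. The second half of the proof is a variant of the classical argument on products of strong Feller kernels. For related compactness criteria, see \cite{GNW,BCOV,Vill}.

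\begin{proof}
Let $\ell=1+\operatorname{diam}\OO$ and $r=\ell+\sup_{x\in\OO}|x|$. Let $x\in\OO$ and $|v|\ge R\ge\ell/(t\wedge1)$, and put $h=\ell/|v|\le t\wedge1$. On $\{t<\sigma_\D\}$, we have $|x_h-x|\le\ell-1$, so \eqref{eq.flight} gives
$$1\le|x_h-x-hv|\le C_1\ell\,(1+r+S_1)/R.$$
This proves \eqref{eq.fast}.

Let $s=t/2$ and $\|f_n\|_\infty\le1$. By Theorem~\ref{th.sf}, the functions $g_n=P_s^\D f_n$ are equicontinuous at each point of $\D$. Along a subsequence, they converge pointwise on $\D$ to a function $g$. The functions $u_n=\sup_{k\ge n}|g_k-g|$, extended by $0$ outside $\D$, are bounded by $2$ and decrease to $0$. On $\D$,
$$|P_t^\D f_n-P_s^\D g|\le P_s^\D u_n\le\min\big(P_su_n,\ 2P_s^\D\one\big).$$
By Theorem~\ref{th.sf} for the non-killed semigroup, the functions $P_su_n$ are continuous on $\R^{2d}$. They decrease to $0$, hence converge uniformly on $\overline\OO\times\{|v|\le R\}$ by Dini's theorem. On the rest of $\D$, the function $P_s^\D\one$ is uniformly small for large $R$, by \eqref{eq.fast}. Therefore $P_t^\D f_n\to P_s^\D g$ uniformly on $\D$.
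\end{proof}

\section{Quasi-stationary distributions}\label{sec.qsd}

\subsection{Drifts with at most linear growth}
We can now state and prove the main result, which contains \cite[Theorem 8]{BGNW}.

\begin{theorem}\label{th.main}
Assume \HH. Let $\OO\subset\R^d$ be nonempty, open, bounded and connected, and let $\D=\OO\times\R^d$. Then \eqref{eq.Lan} has exactly one quasi-stationary distribution $\mu$ in $\D$, and the following assertions hold.
\begin{enumerate}
\item[a.] The measure $\mu$ charges every nonempty open subset of $\D$. There is $\lambda>0$ such that, for all $t\ge0$, $\mu P_t^\D=e^{-\lambda t}\mu$ and $P_t^\D$ has spectral radius $e^{-\lambda t}$ on $bB(\D)$.
\item[b.] Exactly one bounded continuous function $\varphi$ on $\D$ satisfies $\mu(\varphi)=1$ and $P_t^\D\varphi=e^{-\lambda t}\varphi$ for all $t\ge0$. It is positive at every point of $\D$.
\item[c.] There are $\delta>0$ and $C\ge1$ such that, for every probability measure $\nu$ on $\D$, every Borel set $\mathscr A\subset\D$ and every $t>0$,
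$$\big|\PP_\nu[X_t\in\mathscr A\,|\,t<\sigma_\D]-\mu(\mathscr A)\big|\le\frac{Ce^{-\delta t}}{\nu(\varphi)}.$$
\item[d.] For every $\x\in\D$, the time $\sigma_\D$ is $\PP_\x$-almost surely finite.
\item[e.] For every $t>0$, $P_t^\D$ is compact on $bB(\D)$.
\end{enumerate}
\end{theorem}

We use the Krein--Rutman theorem \cite[Theorem 6.1]{KR} in the following form. \emph{Let $E$ be a real Banach space ordered by a closed cone $E_+$ with $E=E_+-E_+$. Let $Q$ be a compact operator with $QE_+\subset E_+$ and spectral radius $\mathsf r>0$. Then there are a nonzero $\varphi\in E_+$ and a nonzero positive functional $\mu\in E^*$ such that $Q\varphi=\mathsf r\varphi$ and $\mu\circ Q=\mathsf r\mu$.}

\begin{proof}
Item e is part of Theorem~\ref{th.comp}. Let $Q=P_1^\D$, and let $\mathsf r$ be its spectral radius on $bB(\D)$.

\step{1} The principal eigenvectors. Take $f\in C_c(\D)$ with $0\le f\le1$ and $f\not\equiv0$. By Theorems~\ref{th.sf} and~\ref{th.irr}, $Qf$ is continuous and positive. Hence $Qf\ge cf$ for some $c>0$. Then $Q^nf\ge c^nf$ for all $n$, so $\mathsf r\ge c>0$. Let $\varphi$ and $\mu$ be given by the Krein--Rutman theorem.

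If $f_n\in bB(\D)$ decreases to $0$ pointwise, then $Qf_n\to0$ pointwise, and so uniformly, because $Q$ is compact. Thus $\mu(f_n)=\mu(Qf_n)/\mathsf r\to0$. This shows that $\mu$ is a finite measure, which we normalize to be a probability measure.

The function $\varphi=Q\varphi/\mathsf r$ is continuous and nonzero, hence everywhere positive by Theorem~\ref{th.irr}. We normalize it by $\mu(\varphi)=1$. By the same theorem, $\mu=\mu Q/\mathsf r$ charges every nonempty open set. Finally, $Q\one<1$ on a nonempty open set by \eqref{eq.fast}, so $\mathsf r=\mu(Q\one)<1$. Put $\lambda=-\log\mathsf r>0$.

\step{2} The spectral gap. The complex bounded Borel functions $g$ with $\mu(g)=0$ form a closed $Q$-invariant subspace $H$. Suppose that $g\in H$ and $Qg=\gamma g$ with $|\gamma|\ge\mathsf r$. Then $g$ is continuous. We have $|Qg|\le Q|g|$, whereas
$$\mu(|Qg|)=|\gamma|\,\mu(|g|)\ge\mathsf r\,\mu(|g|)=\mu(Q|g|).$$
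So $|Qg(\x)|=Q|g|(\x)$ at some point $\x$. Hence there is a real $\theta$ such that $g=e^{i\theta}|g|$ almost everywhere for $Q(\x,\cdot)$. This holds everywhere, by continuity and Theorem~\ref{th.irr}. Then $\mu(g)=0$ forces $\mu(|g|)=0$, and $g=0$.

The nonzero spectrum of a compact operator consists of eigenvalues. Therefore $Q|_H$ has spectral radius less than $\mathsf r$. Let $\Pi f=\mu(f)\varphi$. Since $f-\Pi f\in H$, there are $C,\delta>0$ such that, in operator norm,
\begin{equation}\label{eq.disc}
\|e^{\lambda n}Q^n-\Pi\|\le Ce^{-\delta n},\qquad n\ge0.
\end{equation}

\step{3} Continuous time. The operator $P_t^\D$ commutes with $Q$, and so with $\Pi$ by \eqref{eq.disc}. This means that $\mu(f)P_t^\D\varphi=\mu(P_t^\D f)\varphi$ for all $f$. Hence
$$P_t^\D\varphi=c(t)\varphi\quad\text{and}\quad\mu P_t^\D=c(t)\mu,\qquad\text{where } c(t)=\PP_\mu[t<\sigma_\D].$$
The function $c$ is nonincreasing, $c(t+s)=c(t)c(s)$, and $c(1)=e^{-\lambda}$. So $c(t)=e^{-\lambda t}$, and $\mu$ is quasi-stationary. For $t=n+s$ with $s\in[0,1)$, we have $e^{\lambda t}P_t^\D-\Pi=e^{\lambda s}P_s^\D(e^{\lambda n}Q^n-\Pi)$. Therefore
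\begin{equation}\label{eq.cont}
\|e^{\lambda t}P_t^\D f-\mu(f)\varphi\|_\infty\le Ce^{-\delta t}\|f\|_\infty,\qquad t\ge0,\ f\in bB(\D).
\end{equation}

\step{4} Conclusion. The bound \eqref{eq.cont} gives the uniqueness of $\varphi$, and also $\|P_t^\D\one\|_\infty\le Ce^{-\lambda t}$. The latter estimate proves Item d. It also shows that the eigenvalue $e^{-\lambda t}$ is the spectral radius of $P_t^\D$. This completes Items a and b.

For Item c, apply \eqref{eq.cont} to $f=\one_{\mathscr A}-\mu(\mathscr A)$, and note that
$$\nu(P_t^\D\one)\ge\frac{\nu(P_t^\D\varphi)}{\|\varphi\|_\infty}=\frac{e^{-\lambda t}\nu(\varphi)}{\|\varphi\|_\infty}>0.$$
We obtain
$$\big|\PP_\nu[X_t\in\mathscr A\,|\,t<\sigma_\D]-\mu(\mathscr A)\big|=\frac{|\nu(P_t^\D f)|}{\nu(P_t^\D\one)}\le\frac{C\|\varphi\|_\infty\,e^{-\delta t}}{\nu(\varphi)}.$$
If $\nu$ is quasi-stationary, the left-hand side equals $|\nu(\mathscr A)-\mu(\mathscr A)|$ for all $t$, so $\nu=\mu$.
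\end{proof}

Steps 1--4 are classical Perron--Frobenius arguments, included for completeness. For Langevin processes with Brownian noise, the route through compactness and the Krein--Rutman theorem was followed in \cite{LRR}, where compactness comes from a Gaussian upper bound. Other approaches in the Brownian case use Lyapunov functions \cite{GNW} or a Harnack inequality \cite{CLRRV}.

\subsection{Perturbed gradient fields}\label{sec.grad}
We finally drop the growth condition in the position variable. Assume only that $\B$ is Borel, that it is locally Lipschitz if $\alpha\le1$, and that for every $r>0$ there is $K_r>0$ with
\begin{equation}\label{eq.loc}
|\B(x,v)|\le K_r(1+|v|)\qquad\text{for all } |x|\le r,\ v\in\R^d.
\end{equation}
The fields $\B=-\nabla\mathbf U(x)+\boldsymbol\Theta(x,v)$ of \cite[Theorem 10]{BGNW} are of this type. Indeed, there $\mathbf U$ is $C^1$, each of the two alternative conditions imposed on $\boldsymbol\Theta$ implies \eqref{eq.loc} for $\boldsymbol\Theta$, and both $\mathbf U$ and $\boldsymbol\Theta$ are smooth when $\alpha\le1$.

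\begin{theorem}\label{th.grad}
Let $\B$ be as above and $\OO$ as in Theorem~\ref{th.main}. The law of a weak solution of \eqref{eq.Lan} stopped at $\sigma_\D$ is determined by its initial law, and the conclusions of Theorem~\ref{th.main} hold for the killed process.
\end{theorem}

\begin{proof}
Let $\chi\in C_c^\infty(\R^d)$ be equal to $1$ on $\OO$. The field $\B'(x,v)=\chi(x)\B(x,v)$ satisfies \HH{} and equals $\B$ on $\D$. Since the position is continuous, the stopping time in \textbf{F3} for $\U=\D$ is $\sigma_\D$. By Theorem~\ref{th.wp} and \textbf{F3}, the solutions with drifts $\B$ and $\B'$ have the same law up to $\sigma_\D$. It remains to apply Theorem~\ref{th.main} to $\B'$.
\end{proof}

{\small
\begin{thebibliography}{99}

\bibitem{BGNW}
T.~Batisse, A.~Guillin, B.~Nectoux, and L.~Wu.
\newblock On some topological and spectral properties of kinetic Langevin processes driven by L\'evy noises.
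\newblock {\em Preprint arXiv:2604.05598}, 2026.

\bibitem{BCOV}
M.~Bena\"im, N.~Champagnat, W.~O\c{c}afrain, and D.~Villemonais.
\newblock Quasi-compactness criterion for strong Feller kernels with an application to quasi-stationary distributions.
\newblock {\em Preprint hal-03640205}, 2022.

\bibitem{CLRRV}
N.~Champagnat, T.~Leli\`evre, M.~Ramil, J.~Reygner, and D.~Villemonais.
\newblock Quasi-stationary distribution for kinetic SDEs with low regularity coefficients.
\newblock {\em Preprint arXiv:2410.01042}, 2024.

\bibitem{CZ}
K.~L. Chung and Z.~Zhao.
\newblock {\em From Brownian Motion to Schr\"odinger's Equation}.
\newblock Springer, 2001.

\bibitem{Ciomaga}
A.~Ciomaga.
\newblock On the strong maximum principle for second-order nonlinear parabolic integro-differential equations.
\newblock {\em Advances in Differential Equations}, 17:635--671, 2012.

\bibitem{DLS}
Yu.~A. Davydov, M.~A. Lifshits, and N.~V. Smorodina.
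\newblock {\em Local Properties of Distributions of Stochastic Functionals}.
\newblock American Mathematical Society, 1998.

\bibitem{DF}
A.~Debussche and N.~Fournier.
\newblock Existence of densities for stable-like driven SDE's with H\"older continuous coefficients.
\newblock {\em Journal of Functional Analysis}, 264(8):1757--1778, 2013.

\bibitem{DPSZ}
Z.~Dong, X.~Peng, Y.~Song, and X.~Zhang.
\newblock Strong Feller properties for degenerate SDEs with jumps.
\newblock {\em Annales de l'IHP Probabilit\'es et Statistiques}, 52(2):888--897, 2016.

\bibitem{EK}
S.~N. Ethier and T.~G. Kurtz.
\newblock {\em Markov Processes: Characterization and Convergence}.
\newblock John Wiley \& Sons, 1986.

\bibitem{FJM}
M.~Fitoussi, B.~Jourdain, and S.~Menozzi.
\newblock Weak well-posedness and weak discretization error for stable-driven SDEs with Lebesgue drift.
\newblock {\em Preprint arXiv:2405.08378}, 2024.

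\bibitem{FP}
N.~Fournier and J.~Printems.
\newblock Absolute continuity for some one-dimensional processes.
\newblock {\em Bernoulli}, 16(2):343--360, 2010.

\bibitem{GNW}
A.~Guillin, B.~Nectoux, and L.~Wu.
\newblock Quasi-stationary distribution for strongly Feller Markov processes by Lyapunov functions and applications to hypoelliptic Hamiltonian systems.
\newblock {\em Journal of the European Mathematical Society}, 26(8):3047--3090, 2024.

\bibitem{HRZ}
Z.~Hao, M.~R\"ockner, and X.~Zhang.
\newblock Second order fractional mean-field SDEs with singular kernels and measure initial data.
\newblock {\em Preprint arXiv:2302.04392}, 2023.

\bibitem{KR}
M.~G. Krein and M.~A. Rutman.
\newblock Linear operators leaving invariant a cone in a Banach space.
\newblock {\em Uspekhi Matematicheskikh Nauk}, 3(1):3--95, 1948. English translation: American Mathematical Society Translation no.~26, 1950.

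\bibitem{Kulik}
A.~M. Kulik.
\newblock Exponential ergodicity of the solutions to SDE's with a jump noise.
\newblock {\em Stochastic Processes and their Applications}, 119(2):602--632, 2009.

\bibitem{Kurtz}
T.~G. Kurtz.
\newblock Equivalence of stochastic equations and martingale problems.
\newblock In {\em Stochastic Analysis 2010}, pages 113--130. Springer, 2011.

\bibitem{LRR}
T.~Leli\`evre, M.~Ramil, and J.~Reygner.
\newblock Quasi-stationary distribution for the Langevin process in cylindrical domains, part I: existence, uniqueness and long-time convergence.
\newblock {\em Stochastic Processes and their Applications}, 144:173--201, 2022.

\bibitem{MM}
L.~Marino and S.~Menozzi.
\newblock Weak well-posedness for a class of degenerate L\'evy-driven SDEs with H\"older continuous coefficients.
\newblock {\em Stochastic Processes and their Applications}, 162:106--170, 2023.

\bibitem{NS}
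I.~Nourdin and T.~Simon.
\newblock On the absolute continuity of L\'evy processes with drift.
\newblock {\em The Annals of Probability}, 34(3):1035--1051, 2006.

\bibitem{SSW}
R.~L. Schilling, P.~Sztonyk, and J.~Wang.
\newblock Coupling property and gradient estimates of L\'evy processes via the symbol.
\newblock {\em Bernoulli}, 18(4):1128--1149, 2012.

\bibitem{SV}
D.~W. Stroock and S.~R.~S. Varadhan.
\newblock {\em Multidimensional Diffusion Processes}.
\newblock Springer, 1979.

\bibitem{Vill}
D.~Villemonais.
\newblock Quasi-compactness for dominated kernels with application to quasi-stationary distribution theory.
\newblock {\em Preprint arXiv:2510.19573}, 2025.

\bibitem{Wu}
L.~Wu.
\newblock Essential spectral radius for Markov semigroups. I. Discrete time case.
\newblock {\em Probability Theory and Related Fields}, 128(2):255--321, 2004.

\end{thebibliography}
}

\end{document}
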